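\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\qed}{\rule{1mm}{3mm}}
\newenvironment{proof}{\vspace*{\parsep}\noindent {\bf proof:}}{\qed\\[1em]}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\CZFE}{\ensuremath{\mathrm{CZF}_{Exp}}}
\newcommand{\IZFE}{\ensuremath{\mathrm{IZF}_{Ref,Exp}}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\dom}{\mathbf{dom}}
\newcommand{\Rk}{\mathrm{Rk}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\tv}[1]{[\![#1]\!]}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}

\title{On Paths, Exponentiation, and the Constructive Dedekind Reals}
\author{Claude}
\date{Autonomous unpublished manuscript}
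\maketitle

\begin{abstract}
Lubarsky and Rathjen showed that CZF, with Exponentiation in place of
Subset Collection, does not prove that the Dedekind reals form a set. We
strengthen their theorem and determine exactly which spaces it extends
to. First, Exponentiation is consistent with full Separation,
Reflection, and the assertion that every set omits a Dedekind real.
Second, there is a dichotomy for countable propositional geometric
theories. If the space of models has no non-constant path, then the
theory has a certain rank function, and from it Exponentiation yields
the set of all models. Otherwise, collecting the models is at least as
hard as collecting the Dedekind reals. In particular, Exponentiation
suffices for a complete separable metric space, in this sense, if and
only if the space contains no arc.
\end{abstract}

\section{Introduction}

Constructive set theory has several substitutes for Power Set, and the
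construction of the continuum tells them apart. Exponentiation is enough
to collect the Cauchy reals into a set. For the class $\R^d$ of Dedekind
reals, Aczel and Rathjen \cite{AR} used Subset Collection. Crosilla,
Ishihara, and Schuster \cite{CIS} reduced this to Binary Refinement, and
also treated the completion of a separable metric space. Under stronger
principles, the points of a set-presented formal space form a set as
soon as no point properly includes another (see van den Berg \cite{vdB}
and the references there). Lubarsky and Rathjen \cite{LR} proved that
something beyond Exponentiation is really needed: \CZFE, which is CZF
with Subset Collection weakened to Exponentiation, does not prove that
$\R^d$ is a set.

Their Kripke model, generalized by Lubarsky in \cite{L}, allows any set
to settle down to a ground model set. It satisfies full Separation. As
they point out, though, settling makes Reflection fail, and it makes
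every Dedekind real not not Cauchy, so that no real can be shown to lie
outside the set of Cauchy reals. Our first theorem removes both
limitations. Here \IZFE\ is intuitionistic ZF with Reflection, and with
Exponentiation in place of Power Set. It extends \CZFE.

\begin{theorem}\label{main1}
If ZF is consistent, then so is \IZFE\ together with the statement
$\forall z\,\exists x\in\R^d\;x\notin z$. In particular, \IZFE\ does not
prove that the Dedekind reals form a set.
\end{theorem}

Our main concern is which other spaces behave like the real line. A
natural setting for this question is the class $\Mod(T)$ of models of a
propositional geometric theory $T$. This covers the Dedekind reals,
completions of metric spaces, and power sets of discrete sets. One might
expect the answer to depend on connectedness or on dimension. It depends
on paths. We define two kinds of combinatorial witness for a theory, a
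{\em ranking} (Definition \ref{ranking}) and a {\em ramp} (Definition
\ref{ramp}), and prove the following.

\begin{theorem}\label{main2}
\begin{enumerate}
\item {\em (\CZFE)} If $T$ has a ranking, then $\Mod(T)$ is a set.
\item {\em (\CZFE)} If $T$ has a ramp and $\Mod(T)$ is a set, then
$\R^d$ is a set.
\item {\em (ZFC)} A countable theory $T$ has a ranking or a ramp, and
not both. It has a ranking iff every path in $\Mod(T)$ is constant. An
arbitrary theory $T$ has a ranking iff, in every forcing extension,
every path in $\Mod(T)$ is constant.
\end{enumerate}
\end{theorem}

So among countable theories the Dedekind reals are the least
obstruction: either Exponentiation collects the models, or whatever
collects them also collects $\R^d$. To turn this into a criterion for
provability, let $\Rk$ consist of the sentences ``$\prec$ has a rank
function'', where $\prec$ ranges over the well-founded primitive
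recursive relations on $\omega$.

\begin{theorem}\label{main3}
Assume that ZFC has a transitive model. For a primitive recursive theory
$T$, the following are equivalent:
\begin{enumerate}
\item[(a)] every path in $\Mod(T)$ is constant;
\item[(b)] $\CZFE+\Rk$ proves that $\Mod(T)$ is a set;
\item[(c)] $\IZFE+\Rk$ proves that $\Mod(T)$ is a set.
\end{enumerate}
\end{theorem}

Axioms like $\Rk$ cannot be avoided here, since (a) is
$\Pi^1_1$-complete. For a complete separable metric space, having only
constant paths means containing no arc. Thus the pseudo-arc, which is
compact and connected, is a set in our model, while the unit interval is
a proper class.

The rest of this section fixes the set theories and the notions of real
number and geometric theory. Section 2 builds the model for Theorem
\ref{main1}. Section 3 proves the first part of Theorem \ref{main2}, and
can be read independently of Section 2. Section 4 proves the remaining
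statements and applies them to metric spaces.

\subsection{The Set Theories}

The logic of \CZFE\ is intuitionistic. Its axioms are Extensionality,
Pairing, Union, Infinity, Set Induction, Bounded Separation, Strong
Collection, and
\paragraph{Exponentiation:} for all sets $a$ and $b$, the functions from
$a$ to $b$ form a set.

\medskip\noindent
The theory \IZFE\ has in addition Separation for all formulas, and
\paragraph{Reflection:} for any finite list of formulas, every set
belongs to a transitive set $Z$ such that
$\forall\vec x\in Z\,(\phi(\vec x)\leftrightarrow\phi^Z(\vec x))$ for
each $\phi$ on the list.

\medskip\noindent
We use the following facts about \CZFE, for which see \cite{AR}.
Replacement holds, and class functions can be defined by
$\in$-recursion. Products of set-indexed families of sets exist, as do
quotients by equivalence relations that are sets. The finite sequences
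from a set $A$ form a set, and hence so do their ranges; the latter set
is written $\Fin(A)$. Finitely many choices can always be made. A {\em
rank function} for a relation $\prec$ on $\omega$ is a function $\rho$
on $\omega$ with $\rho(m)\in\rho(n)$ whenever $m\prec n$.

\subsection{Reals, Geometric Theories, and Paths}

\begin{definition}
A {\em Dedekind real} is a set $x\subseteq\Q$ such that some rational is
in $x$, some rational is not, each member of $x$ is less than another,
and $r\in x\vee s\notin x$ for all rationals $r<s$.
\end{definition}

We write $r<x$ for $r\in x$, and $x<s$ for $\exists s'<s\;(s'\notin x)$.
A Dedekind real is closed downwards, and there are rationals $r<x<s$
with $s-r$ as small as we like.

\begin{definition}
A (propositional geometric) {\em theory} $T$ consists of a set $A$ of
{\em atoms}, with decidable equality, and a set of {\em axioms}. An
axiom is a pair $(F,\G)$ with $F\in\Fin(A)$ and $\G\subseteq\Fin(A)$,
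read as $\bigwedge F\rightarrow\bigvee_{G\in\G}\bigwedge G$. A set
$\xi\subseteq A$ {\em satisfies} this axiom if
\[F\subseteq\xi\;\rightarrow\;\exists G\in\G\;\;G\subseteq\xi.\]
A {\em model} is a subset of $A$ satisfying all the axioms, and
$\Mod(T)$ is the class of models.
\end{definition}

Being a model is a bounded condition. Membership in and inclusion
between elements of $\Fin(A)$ are decidable. A theory is {\em countable}
if it has countably many atoms and axioms. It is {\em primitive
recursive} if $A=\omega$ and the axioms are listed as $(F_n,\G_n)$,
$n\in\omega$, where the map $n\mapsto F_n$ and the relation $G\in\G_n$
are primitive recursive.

When reasoning classically, we give $\Mod(T)$ the topology generated by
the sets $\{\xi\mid u\in\xi\}$ for $u\in A$. A {\em path} is then a map
$\gamma:[0,1]\to\Mod(T)$ such that $\{t\mid u\in\gamma(t)\}$ is open in
$[0,1]$ for every atom $u$.

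\section{Every Set Omits a Dedekind Real}

\noindent{\bf Theorem \ref{main1}}
{\it If ZF is consistent, then so is
$\IZFE+\forall z\,\exists x\in\R^d\;x\notin z$.}

\subsection{Construction of the Model}

Work in ZFC. The plan is to add $\omega_1$ copies of the generic
Dedekind real of Fourman and Hyland \cite{FH}, and to keep only the sets
that depend on countably many of them. Unions of forcing extensions were
used by Zarach \cite{Z} to build classical models without Power Set. The
use of connectedness to verify Exponentiation comes from \cite{LR,L}.

Let $X=\R^{\omega_1}$ with the product topology, and let $\Op$ be its
complete Heyting algebra of open sets, with meet $\bigwedge$ and
implication $\Rightarrow$. For $S\subseteq\omega_1$, let $\Op_S$ consist
of the open sets $U$ for which membership of $x$ in $U$ depends only on
$x\restriction S$. Equivalently, $U$ is invariant under translation by
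every vector that vanishes on $S$.

\begin{definition}
A {\em term} is, inductively, a function from a set of terms to $\Op$.
The class $M_S$ consists, inductively, of the terms with values in
$\Op_S$ and domain included in $M_S$. The model $M$ is the union of the
$M_S$ for countable $S\subseteq\omega_1$.
\end{definition}

From now on $S$ and $S'$ are countable. Atomic formulas get their usual
values:
\begin{align*}
\tv{\sigma\in\tau}&=\bigcup_{b\in\dom(\tau)}\tau(b)\cap\tv{\sigma=b},\\
\tv{\sigma=\tau}&=\bigwedge_{a\in\dom(\sigma)}
 \bigl(\sigma(a)\Rightarrow\tv{a\in\tau}\bigr)\;\cap
 \bigwedge_{b\in\dom(\tau)}\bigl(\tau(b)\Rightarrow\tv{b\in\sigma}\bigr).
\end{align*}
The connectives are interpreted in $\Op$, and the quantifiers by unions
and meets over $M$. We write $M\models\phi$ for $\tv{\phi}=X$.

The atomic values are those of the full Heyting-valued model of Grayson
\cite{G}. So the equality axioms hold, and intuitionistic logic is sound
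for $M$. Since $M$ contains the domain of each of its terms as a subset,
the usual formulas for bounded quantifiers follow:
\begin{equation}\label{bounded}
\begin{split}
\tv{\exists y\in\sigma\,\phi(y)}&=
 \bigcup_{a\in\dom(\sigma)}\sigma(a)\cap\tv{\phi(a)},\\
\tv{\forall y\in\sigma\,\phi(y)}&=
 \bigwedge_{a\in\dom(\sigma)}\bigl(\sigma(a)\Rightarrow\tv{\phi(a)}\bigr).
\end{split}
\end{equation}
Each set $a$ has the ground model term
$\hat a=\{\pair{\hat b,X}\mid b\in a\}\in M_\emptyset$. A bounded
sentence about ground model terms has value $X$ if it is true of the
corresponding sets, and $\emptyset$ otherwise. As usual, $\hat\omega$
and $\hat\Q$ are the natural numbers and the rationals of the model.

\subsection{Supports and Functions}

A {\em motion} is a homeomorphism $g$ of $X$ of the form
$(gx)(i)=x(\pi^{-1}i)+v(i)$, where $\pi$ permutes $\omega_1$ and
$v\in X$. It acts on terms by
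$g\sigma=\{\pair{ga,g[\sigma(a)]}\mid a\in\dom(\sigma)\}$. It maps $M_S$
onto $M_{\pi[S]}$, and hence $M$ onto $M$. By induction on terms and
then on formulas,
\[g\bigl[\tv{\phi(\vec\sigma)}\bigr]=\tv{\phi(g\vec\sigma)}.\]
Say that $g$ {\em fixes} $S$ if $\pi i=i$ and $v(i)=0$ for all $i\in S$.
Such a motion fixes every member of $\Op_S$ and of $M_S$.

\begin{lemma}\label{support}
\begin{enumerate}
\item If the parameters of a sentence $\psi$ are in $M_S$, then
$\tv{\psi}\in\Op_S$.
\item Suppose that the parameters of $\phi(y)$ are in $M_S$, that
$S\subseteq S'$, and that $S'\setminus S$ is infinite. Then
\[\tv{\exists y\,\phi(y)}=\bigcup_{\tau\in M_{S'}}\tv{\phi(\tau)}
\quad\mbox{and}\quad
\tv{\forall y\,\phi(y)}=\bigwedge_{\tau\in M_{S'}}\tv{\phi(\tau)}.\]
\end{enumerate}
\end{lemma}
\begin{proof}
1. Every translation that fixes $S$ fixes the parameters, and so fixes
$\tv{\psi}$.

2. Let $U$ be the union on the right. A translation that fixes $S$ fixes
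the parameters and maps $M_{S'}$ onto itself. Hence $U\in\Op_S$. Let
$\tau\in M$ be arbitrary, say $\tau\in M_{S''}$ with $S''$ countable.
Some permutation of $\omega_1$ is the identity on $S$ and maps $S''$
into $S'$. For the corresponding motion $g$ we have $g\tau\in M_{S'}$,
so $g[\tv{\phi(\tau)}]=\tv{\phi(g\tau)}\subseteq U=g[U]$. Thus
$\tv{\phi(\tau)}\subseteq U$, as required. The proof for the meet is the
same with the inclusions reversed.
\end{proof}

For terms $a$ and $b$, let $(a,b)$ be the standard term for their
Kuratowski pair, built with the value $X$ throughout. For
$\sigma,\tau\in M_S$, let $K(\sigma,\tau,S)$ be the set of all functions
from $\{(a,b)\mid a\in\dom(\sigma),\,b\in\dom(\tau)\}$ to $\Op_S$. It is
a subset of $M_S$.

\begin{lemma}\label{functions}
Let $\sigma,\tau\in M_S$ and $h\in M$. If
$x\in\tv{h\mbox{ is a function from }\sigma\mbox{ to }\tau}$, then
$x\in\tv{h=k}$ for some $k\in K(\sigma,\tau,S)$.
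\end{lemma}
\begin{proof}
Let $B$ be a basic neighborhood of $x$, a product of open intervals,
included in $\tv{h\mbox{ is a function from }\sigma\mbox{ to }\tau}$. A
{\em slice} is a set $\{z\in B\mid z\restriction S=y\restriction S\}$
with $y\in B$. Slices are connected, and a member of $\Op_S$ that meets
a slice includes it. For $a\in\dom(\sigma)$ and $b\in\dom(\tau)$ put
$U_{ab}=B\cap\tv{(a,b)\in h}$.

We claim that $U_{ab}$ includes every slice $L$ that it meets. Indeed,
$L$ then meets $\tv{a\in\sigma}$, which is in $\Op_S$, so
$L\subseteq\tv{a\in\sigma}$. Since $h$ is total on $B$, the open sets
$U_{ab'}$, $b'\in\dom(\tau)$, cover $L$. Suppose that $U_{ab'}$ and
$U_{ab}$ share a point of $L$. Since $h$ is single-valued, that point is
in $\tv{b=b'}\in\Op_S$. Hence $L\subseteq\tv{b=b'}$, and
$U_{ab'}\cap L=U_{ab}\cap L$. It follows that $U_{ab}\cap L$ is closed
as well as open in $L$, which proves the claim.

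Let $k$ send $(a,b)$ to the set of points of $X$ that agree on $S$ with
some point of $U_{ab}$. This set is in $\Op_S$, and by the claim its
intersection with $B$ is $U_{ab}$. On $B$, every member of $h$ is a pair
from $\sigma\times\tau$. So $B\subseteq\tv{h=k}$.
\end{proof}

\subsection{The Final Proof}

\begin{theorem}\label{axioms}
$M\models\IZFE$.
\end{theorem}
\begin{proof}
In each case, choose $S$ so that all the parameters are in $M_S$. Lemma
\ref{support}, part 1, shows that the terms given for Pairing, Union,
Separation, and Exponentiation are in $M_S$ too.
\begin{itemize}
\item Extensionality: By (\ref{bounded}), $\tv{\sigma=\tau}$ is the
value of $\sigma\subseteq\tau\wedge\tau\subseteq\sigma$.

\item Infinity and Pairing: Use $\hat\omega$ and
$\{\pair{\sigma,X},\pair{\tau,X}\}$.

\item Union: Use the term with domain
$\bigcup_{a\in\dom(\sigma)}\dom(a)$ that sends $b$ to
$\tv{\exists y\in\sigma\;b\in y}$.

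\item Separation: Use
$\{\pair{a,\sigma(a)\cap\tv{\phi(a)}}\mid a\in\dom(\sigma)\}$.

\item Set Induction: Let
$U=\tv{\forall x\,(\forall y\in x\,\phi(y)\rightarrow\phi(x))}$. If
$U\subseteq\tv{\phi(a)}$ for every $a\in\dom(\sigma)$, then
$U\subseteq\tv{\phi(\sigma)}$ by (\ref{bounded}). By induction on terms,
$U\subseteq\tv{\forall x\,\phi(x)}$.

\item Exponentiation: By Lemma \ref{functions}, the term
\[\{\pair{k,\tv{k\mbox{ is a function from }\sigma\mbox{ to }\tau}}
\mid k\in K(\sigma,\tau,S)\}\]
is the set of all functions from $\sigma$ to $\tau$.

\item Reflection: Let $\sigma\in M_S$, and let $\Phi$ be a finite set of
formulas closed under subformulas. Choose countable sets
$S=S_0\subseteq S_1\subseteq\cdots$ with each $S_{n+1}\setminus S_n$
infinite, and let $N=\bigcup_nM_{S_n}$. Any finitely many parameters
from $N$ lie in one $M_{S_n}$. So by Lemma \ref{support}, part 2, a
formula with parameters from $N$ that begins with a quantifier keeps its
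value when that quantifier is restricted to $N$.

Since $\Op$ is a set, each such union or meet is already attained over a
subset of $N$. Closing off in $\omega$ steps, we find a limit ordinal
$\lambda$ with $\sigma\in V_\lambda$ such that, for formulas in $\Phi$
with parameters from $N\cap V_\lambda$, it is attained over
$N\cap V_\lambda$. Let $Z=\{\pair{\tau,X}\mid\tau\in N\cap V_\lambda\}$.
This term is in $M$, because $\bigcup_nS_n$ is countable. Its domain
includes the domain of each of its members, so $M\models$ ``$Z$ is
transitive and $\sigma\in Z$''. Induction on $\phi\in\Phi$, using
(\ref{bounded}), gives $\tv{\phi^Z(\vec\tau)}=\tv{\phi(\vec\tau)}$ for
all $\vec\tau$ from $\dom(Z)$. So $Z$ reflects $\Phi$.

\item Strong Collection: Argue in $M$. Suppose that
$\forall x\in a\,\exists y\,\phi(x,y)$. Let $Z$ be transitive, contain
$a$ and the parameters, and reflect both $\phi$ and $\exists y\,\phi$.
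Then $\{y\in Z\mid\exists x\in a\,\phi(x,y)\}$ is as required.
\end{itemize}
\end{proof}

\begin{theorem}\label{omits}
$M\models\forall z\,\exists x\in\R^d\;x\notin z$.
\end{theorem}
\begin{proof}
Let $\sigma\in M_S$, choose $i\in\omega_1\setminus S$, and put
\[R_i=\{\pair{\hat q,\{x\in X\mid q<x(i)\}}\mid q\in\Q\}.\]
Then $\tv{\hat q\in R_i}=\{x\mid q<x(i)\}$ and
$\tv{\hat q\notin R_i}=\{x\mid x(i)<q\}$. Each clause in the definition
of a Dedekind real is immediate from this, so $M\models R_i\in\R^d$.

Suppose that $x\in\tv{R_i\in\sigma}$. Then $x\in\tv{R_i=a}$ for some
$a\in M_S$. This open set contains a point $y$ that differs from $x$
only at $i$ and has $x(i)<y(i)$. For a rational $q$ strictly between
these two values, $\tv{\hat q\in a}$ contains $y$ but not $x$. That
contradicts $\tv{\hat q\in a}\in\Op_S$. So
$\tv{R_i\in\sigma}=\emptyset$.
\end{proof}

Since $\tv{\bot}=\emptyset\neq X$, and ZFC is consistent if ZF is,
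Theorem \ref{main1} follows.

\medskip\noindent
\underline{\bf Comments} By Lemma \ref{functions} with $S=\emptyset$,
every function in $M$ between ground model sets is locally a ground
model function. So the limited principle of omniscience for binary
sequences holds in $M$, and can be added to the theory in Theorem
\ref{main1}.

\section{Ranked Theories Have a Set of Models}

\noindent{\bf Theorem \ref{main2}, part 1}
{\it {\em (\CZFE)} If $T$ has a ranking, then $\Mod(T)$ is a set.}

\subsection{Chains and Rankings}

In this section we work in \CZFE, with a fixed theory $T$. The letters
$p$ and $q$ range over $\Fin(A)$, and $E$ ranges over finite lists of
axioms. Put
\[P_E(p)=\{q\in\Fin(A)\mid p\subseteq q\mbox{ and $q$ satisfies every
axiom in $E$}\}.\]

\begin{lemma}\label{extend}
If $\xi$ is a model and $p\subseteq\xi$, then some $q\in P_E(p)$ is
included in $\xi$.
\end{lemma}
\begin{proof}
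By induction on the length of $E$, for all $p$ at once. It is decidable
whether some $(F,\G)$ in $E$ has $F\subseteq p$. If none does, take
$q=p$. If one does, choose $G\in\G$ with $G\subseteq\xi$, and apply the
inductive hypothesis to $p\cup G$ and the rest of the list. The
resulting $q$ includes $G$, so it satisfies $(F,\G)$ too.
\end{proof}

A chain is a finite attempt at a path, and a ranking witnesses that no
attempt to join a model containing $u$ to a model omitting $u$ can be
improved forever.

\begin{definition}
A {\em chain} is a non-empty finite sequence $\s=(p_1,\dots,p_k)$ from
$\Fin(A)$ in which any two consecutive entries are comparable under
inclusion. It is a {\em $u$-chain} if $u\in p_1$ and $u\notin p_k$. An
{\em $E$-refinement} of $\s$ is a chain that is a concatenation of $k$
non-empty blocks, the $i$th of which has all its entries in $P_E(p_i)$.
\end{definition}

\begin{definition}\label{ranking}
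A {\em ranking} of $T$ is a set $W$ of triples $(u,\s,\alpha)$, where
$u$ is an atom, $\s$ a $u$-chain, and $\alpha$ a set, such that:
\begin{enumerate}
\item[(R1)] for every atom $u$, $W$ contains a triple
$(u,(\{u\},\emptyset),\alpha)$;
\item[(R2)] for every $(u,\s,\alpha)\in W$ there is an $E$ such that,
whenever a $u$-chain $\s'$ is an $E$-refinement of $\s$, we have
$(u,\s',\beta)\in W$ for some $\beta\in\alpha$.
\end{enumerate}
\end{definition}

\subsection{The Construction}

A model has many finite approximations, and without Choice we cannot
select among them. What we can do is record the connected component in
which they all lie. This invariant is canonical, and it belongs to a set
that does not depend on the model. We iterate the operation, collecting
the invariants by Exponentiation. The operation is a variant of the plus
construction for precosheaves (see \cite{P}), and its iteration is
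analogous to Gleason's locally connected refinement of a space
\cite{Gl}.

\begin{definition}
A {\em system} $C$ consists of sets $C(p)$ for $p\in\Fin(A)$, and maps
$C(q)\to C(p)$ for $p\subseteq q$, written $b\mapsto b|p$, which respect
identities and composition. A {\em vertex} of $C$ is a pair $(p,a)$ with
$a\in C(p)$. If $p\subseteq q$ and $b\in C(q)$, then $(q,b)$ and
$(p,b|p)$ are {\em adjacent} to each other. A {\em walk} is a non-empty
finite sequence of vertices in which consecutive ones are adjacent. It
lies {\em over} the chain formed by its first coordinates.
\end{definition}

Every vertex is adjacent to itself. The product of a set-indexed family
of systems is formed separately at each $p$, and is a system. Projecting
a walk in a product to one factor gives a walk over the same chain.

Given $C$ and $E$, define a system $C/E$ as follows. Take the vertices
$(q,b)$ of $C$ with $q\in P_E(p)$, and identify two of them if they are
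joined by a walk consisting of such vertices. This equivalence relation
is a set by Bounded Separation. Let $(C/E)(p)$ be the quotient, and
write $[q,b]_p$ for the class of $(q,b)$. If $p\subseteq p'$ then
$P_E(p')\subseteq P_E(p)$, so we may put $[q,b]_{p'}|p=[q,b]_p$.

By $\in$-recursion, define for every set $\alpha$ the systems
\[D_\alpha=\prod_{\beta\in\alpha}C_\beta,\qquad
C_\alpha=\prod_E\,(D_\alpha/E).\]
These products exist by Exponentiation.

Now fix a model $\xi$. A {\em thread} in $C$ is a function $c$ that
assigns an element $c(p)\in C(p)$ to each finite $p\subseteq\xi$, with
$c(q)|p=c(p)$ whenever $p\subseteq q\subseteq\xi$.

\begin{lemma}
If $c$ is a thread in $C$, then there is a unique thread $c/E$ in $C/E$
such that $(c/E)(p)=[q,c(q)]_p$ whenever $q\in P_E(p)$ and
$q\subseteq\xi$.
\end{lemma}
\begin{proof}
For $p\subseteq\xi$, such a $q$ exists by Lemma \ref{extend}. If $q'$ is
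another, the same lemma gives $q''\in P_E(q\cup q')$ with
$q''\subseteq\xi$. The walk $(q,c(q)),(q'',c(q'')),(q',c(q'))$ shows
that $q$ and $q'$ yield the same class. So $c/E$ exists by Replacement.
If $p\subseteq p'\subseteq\xi$, a $q$ that serves for $p'$ also serves
for $p$, so $c/E$ is a thread.
\end{proof}

A family of threads gives a thread in the product. So $\in$-recursion
defines threads $d_\alpha$ in $D_\alpha$ and $c_\alpha$ in $C_\alpha$ by
\[d_\alpha=(c_\beta)_{\beta\in\alpha},\qquad c_\alpha=(d_\alpha/E)_E.\]
The threads depend on $\xi$, but the systems do not.

\subsection{The Final Proof}

Let $W$ be a ranking, and keep the model $\xi$ fixed.

\begin{lemma}\label{key}
Let $(u,\s,\alpha)\in W$. Suppose that some walk in $C_\alpha$ over $\s$
ends in a vertex $(p,c_\alpha(p))$ with $p\subseteq\xi$. Then $u\in\xi$.
\end{lemma}
\begin{proof}
By Set Induction on $\alpha$, for all $\s$ at once. Let $E$ be given by
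(R2). Projecting the walk to the factor $D_\alpha/E$ gives a walk
$(p_1,e_1),\dots,(p_k,e_k)$, where $\s=(p_1,\dots,p_k)$,
$p_k\subseteq\xi$, and $e_k=(d_\alpha/E)(p_k)$. Say that a vertex
$(q,b)$ of $D_\alpha$ {\em represents} $(p_i,e_i)$ if $q\in P_E(p_i)$
and $[q,b]_{p_i}=e_i$. Choose vertices $v_0,\dots,v_k$ of $D_\alpha$ as
follows.
\begin{itemize}
\item $v_0$ represents $(p_1,e_1)$.
\item For $1\le i<k$, $v_i$ represents both $(p_i,e_i)$ and
$(p_{i+1},e_{i+1})$. This is possible because one of these two vertices
is a restriction of the other, and a representative of a vertex also
represents its restrictions.
\item $v_k=(q,d_\alpha(q))$, where $q\in P_E(p_k)$ and $q\subseteq\xi$.
This represents $(p_k,e_k)$ by the definition of $d_\alpha/E$.
\end{itemize}
For $1\le i\le k$, both $v_{i-1}$ and $v_i$ represent $(p_i,e_i)$. So
they are joined by a walk whose first coordinates are in $P_E(p_i)$.
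Concatenate these $k$ walks. The result is a walk in $D_\alpha$ that
ends in $(q,d_\alpha(q))$ and lies over an $E$-refinement $\s'$ of $\s$.

The first entry of $\s'$ includes $p_1$, so it contains $u$. If
$u\in q$, then $u\in\xi$ and we are done. Otherwise $\s'$ is a
$u$-chain, and $(u,\s',\beta)\in W$ for some $\beta\in\alpha$. Project
the new walk to the factor $C_\beta$ of $D_\alpha$. This gives a walk
over $\s'$ that ends in $(q,c_\beta(q))$, so $u\in\xi$ by the inductive
hypothesis.
\end{proof}

To finish, let $\Lambda$ be the set of third coordinates of members of
$W$. For $z\in D_\Lambda(\emptyset)$ put
\[\xi_z=\{u\in A\mid\exists b\in D_\Lambda(\{u\})\;\;b|\emptyset=z\}.\]
We claim that the model $\xi$ equals $\xi_z$ for
$z=d_\Lambda(\emptyset)$. If $u\in\xi$, then $b=d_\Lambda(\{u\})$ shows
that $u\in\xi_z$. Conversely, let $b$ witness $u\in\xi_z$. Then
$(\{u\},b),(\emptyset,d_\Lambda(\emptyset))$ is a walk in $D_\Lambda$.
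By (R1) there is an $\alpha\in\Lambda$ with
$(u,(\{u\},\emptyset),\alpha)\in W$. Projecting the walk to $C_\alpha$
and applying Lemma \ref{key} gives $u\in\xi$.

So every model belongs to $\{\xi_z\mid z\in D_\Lambda(\emptyset)\}$,
which is a set by Replacement. By Bounded Separation, $\Mod(T)$ is a
set. \qed

\section{Paths Are the Only Obstruction}

\noindent{\bf Theorem \ref{main2}, parts 2 and 3}
{\it {\em (\CZFE)} If $T$ has a ramp and $\Mod(T)$ is a set, then $\R^d$
is a set. {\em (ZFC)} A countable theory has a ranking if all its paths
are constant, has a ramp otherwise, and never has both. An arbitrary
theory has a ranking iff all its paths are constant in every forcing
extension.}

\subsection{Ramps}

A ramp describes, using only rationals, a line of models along which
some atom becomes true just to the right of $0$. Below, $I$ and $J$
range over intervals $[r,s]$ with $r<s$ rational.

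\begin{definition}\label{ramp}
A {\em ramp} for $T$ consists of an atom $u$ and a function $\Gamma$
assigning a set $\Gamma(I)\subseteq A$ to each $I$, such that:
\begin{enumerate}
\item[(P1)] if $J\subseteq I$ then $\Gamma(I)\subseteq\Gamma(J)$;
\item[(P2)] $u\in\Gamma([r,s])$ iff $r>0$;
\item[(P3)] if $(F,\G)$ is an axiom and $F\subseteq\Gamma(I)$, then
there is a rational $\epsilon>0$ such that each $J\subseteq I$ of length
less than $\epsilon$ has $G\subseteq\Gamma(J)$ for some $G\in\G$.
\end{enumerate}
\end{definition}

The proof of part 2 uses the familiar observation that cuts can be
treated as functions into a small set of truth values, once there is a
large enough such set (cf.\ \cite{HoTT}, Section 11.2).

\medskip\noindent
{\bf proof of part 2:} For a Dedekind real $x$ put
$\xi^x=\bigcup\{\Gamma([r,s])\mid r<x<s\}$. This is a model. For let
$(F,\G)$ be an axiom with $F\subseteq\xi^x$. By (P1), intersecting
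finitely many intervals gives one $I$ around $x$ with
$F\subseteq\Gamma(I)$. Take $\epsilon$ from (P3), and $J\subseteq I$
around $x$ of length less than $\epsilon$. Then
$G\subseteq\Gamma(J)\subseteq\xi^x$ for some $G\in\G$. Also, by (P2),
$u\in\xi^x$ iff $0\in x$.

If $\Mod(T)$ is a set, then so is
$\Omega=\{\{0\mid u\in\xi\}\mid\xi\in\Mod(T)\}$. For every Dedekind real
$x$ and rational $q$,
\[\{0\mid q\in x\}=\{0\mid u\in\xi^{x-q}\}\in\Omega.\]
So every Dedekind real has the form $\{q\mid 0\in f(q)\}$ for some
$f:\Q\to\Omega$. By Exponentiation, Replacement, and Bounded Separation,
$\R^d$ is a set. \qed

\subsection{The Dichotomy}

We now work in ZFC.

\begin{lemma}\label{pathramp}
If $\Mod(T)$ has a non-constant path, then $T$ has a ramp.
\end{lemma}
\begin{proof}
Let $u\in\gamma(a)\setminus\gamma(b)$. The set
$\{t\mid u\notin\gamma(t)\}$ is closed and non-empty, so it has a point
$c$ nearest to $a$. For $t\in\R$ put
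\[\gamma'(t)=\gamma\bigl(c+(a-c)\min(1,\max(0,t))\bigr).\]
Then $\gamma'$ is continuous, and $u\in\gamma'(t)$ iff $t>0$. Let
$\Gamma(I)=\bigcap_{t\in I}\gamma'(t)$, where $t$ ranges over the real
points of $I$. Conditions (P1) and (P2) are clear. In (P3), the open
sets $\{t\mid G\subseteq\gamma'(t)\}$, $G\in\G$, cover $I$, and we take
$\epsilon$ below a Lebesgue number of this cover.
\end{proof}

\begin{lemma}\label{transfer}
If $T$ has a ranking, then $M\models$ ``$\Mod(\hat T)$ is a set''. If
$T$ has a ramp, then $M\models$ ``$\Mod(\hat T)$ is not a set''. In
particular, no theory has both.
\end{lemma}
\begin{proof}
For any set $a$, the term $\widehat{a^{<\omega}}$ consists in $M$ of
finite sequences from $\hat a$, contains the empty sequence, and is
closed under appending members of $\hat a$. These are true bounded
statements. By induction in $M$, it is the set of all finite sequences
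from $\hat a$. Hence $M$ computes $\Fin(A)$, the chains, their divisions
into blocks, and the lists of axioms just as the ground model does. With
these sets and $\Q$ as parameters, being a theory, a ranking, or a ramp
is a bounded property, and so passes to $M$. Now apply parts 1 and 2 of
Theorem \ref{main2} in $M$, together with Theorems \ref{axioms} and
\ref{omits}.
\end{proof}

The next lemma adapts the chain construction from the classical proof
that connected, locally connected, complete metric spaces are path
connected (cf.\ \cite{MW} for a point-free version).

\begin{lemma}\label{chainpath}
Suppose that each axiom occurs in all but finitely many of the lists
$E_0,E_1,\dots$. Let $\s_0,\s_1,\dots$ be $u$-chains, with $\s_{n+1}$ an
$E_n$-refinement of $\s_n$. Then $\Mod(T)$ has a non-constant path.
\end{lemma}
\begin{proof}
Divide $[0,1]$ into consecutive non-degenerate closed intervals, one for
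each entry of $\s_0$. Recursively, divide the interval of each entry of
$\s_n$ in the same way among the entries of its block in $\s_{n+1}$. A
point $t$ lies in the interval of one entry of $\s_n$, or of two
consecutive entries. Let $p_n(t)$ be that entry, or the smaller of the
two.

Each entry of $\s_{n+1}$ whose interval contains $t$ includes an entry
of $\s_n$ whose interval contains $t$. Hence
$p_n(t)\subseteq p_{n+1}(t)$. Put $\gamma(t)=\bigcup_np_n(t)$. If
$(F,\G)$ is an axiom and $F\subseteq\gamma(t)$, then for large $n$ the
set $p_{n+1}(t)$ includes $F$ and satisfies that axiom. So $\gamma(t)$
is a model.

Fix $n$ and $t$. For $t'$ close to $t$, each interval of level $n$ that
contains $t'$ also contains $t$, so $p_n(t)\subseteq p_n(t')$. Therefore
$\gamma$ is continuous. Finally, $p_n(0)$ and $p_n(1)$ are the first and
last entries of $\s_n$, so $u\in\gamma(0)\setminus\gamma(1)$.
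\end{proof}

\begin{lemma}\label{kernel}
If $T$ has no ranking, then there are an atom $u$ and a non-empty set
$H$ of $u$-chains such that each member of $H$ has, for every $E$, an
$E$-refinement in $H$.
\end{lemma}
\begin{proof}
By recursion on ordinals, let $K_\alpha$ be the set of pairs $(u,\s)$,
with $\s$ a $u$-chain, for which there is an $E$ such that
$(u,\s')\in\bigcup_{\beta<\alpha}K_\beta$ for every $u$-chain $\s'$ that
is an $E$-refinement of $\s$. These sets increase with $\alpha$, so
$K_\lambda=\bigcup_{\beta<\lambda}K_\beta$ for some $\lambda$. The set
$\{(u,\s,\alpha)\mid\alpha\le\lambda,\ (u,\s)\in K_\alpha\}$ satisfies
(R2). So it fails (R1), say at $u$. Let $H$ consist of the $u$-chains
$\s$ with $(u,\s)\notin K_\lambda$. It contains $(\{u\},\emptyset)$, and
it has the required property by the choice of $\lambda$.
\end{proof}

\noindent{\bf proof of part 3:} Suppose that $T$ is countable and has no
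ranking. Choose lists $E_n$ as in Lemma \ref{chainpath}, and use Lemma
\ref{kernel} to choose successive refinements within $H$. This yields a
non-constant path. A non-constant path yields a ramp by Lemma
\ref{pathramp}, and a ramp excludes a ranking by Lemma \ref{transfer}.
So for countable $T$ these three conditions are equivalent.

Now let $T$ be arbitrary. A ranking remains one in every forcing
extension. Lemmas \ref{pathramp} and \ref{transfer} do not assume
countability, so applied in the extension they show that all paths there
are constant. If $T$ has no ranking, then the set $H$ of Lemma
\ref{kernel} keeps its property in an extension that makes the set of
axioms countable. There Lemma \ref{chainpath} gives a non-constant path.
\qed

\medskip
With Lemma \ref{transfer}, this decides every countable theory in the
one model $M$.

\begin{corollary}\label{inM}
Let $T$ be countable. If every path in $\Mod(T)$ is constant, then
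$\Mod(\hat T)$ is a set in $M$. Otherwise it is a proper class in $M$.
\end{corollary}

\subsection{The Final Proof}

We turn to Theorem \ref{main3}. Let $T$ be primitive recursive, and let
$E_n$ list its first $n$ axioms. On codes for triples $(n,u,\s)$, where
$\s$ is a $u$-chain, define
\[(n+1,u,\s')\prec_T(n,u,\s)\quad\mbox{iff}\quad
\mbox{$\s'$ is an $E_n$-refinement of $\s$},\]
with no other pairs related. This is primitive recursive, since checking
an axiom in a finite set requires looking only at its subsets. If $\rho$
is a rank function for $\prec_T$, then the triples
$(u,\s,\rho(n,u,\s))$ form a ranking, with $E_n$ witnessing (R2). This
is provable in \CZFE. If instead $\prec_T$ has an infinite descending
sequence, then Lemma \ref{chainpath} gives a non-constant path.

Assume (a). Then $\prec_T$ is well-founded, so $\Rk$ asserts that it has
a rank function, and (b) follows from part 1 of Theorem \ref{main2}.
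Clearly (b) implies (c).

Suppose that (a) fails. Then $T$ has no ranking, so $\prec_T$ is
ill-founded. Let $N$ be a transitive model of ZFC. Well-foundedness is
absolute for $N$. So $N$ satisfies $\Rk$, and in $N$ the space $\Mod(T)$
has a non-constant path. Build $M$ inside $N$. Primitive recursive
relations are computed in $M$ as in $N$, and rank functions for them
pass to $M$, being described by bounded formulas. Hence $M$ satisfies
$\IZFE+\Rk$. By Corollary \ref{inM} it also satisfies ``$\Mod(T)$ is not
a set''. So (c) fails. \qed

\subsection{Metric Spaces}

Let $d$ be a pseudometric on $\omega$ with values in $\R^d$. Without
Countable Choice, its completion is best described by formal balls, as
in Vickers \cite{V}. The theory $T_d$ has atoms $(n,r)$, for
$n\in\omega$ and positive rational $r$, and the axioms
\begin{enumerate}
\item[(B1)] $\top\rightarrow\bigvee_n(n,r)$, for each $r$;
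\item[(B2)] $(n,r)\rightarrow\bigvee_{r'<r}(n,r')$;
\item[(B3)] $(m,s)\rightarrow(n,r)$, when $d(m,n)+s<r$;
\item[(B4)] $(m,s)\wedge(n,r)\rightarrow\bot$, when $d(m,n)>s+r$.
\end{enumerate}

\begin{corollary}
\begin{enumerate}
\item {\em (ZFC)} Let $Y$ be the completion of $(\omega,d)$. If $Y$
contains no arc, then $T_d$ has a ranking, and its models form a set in
$M$. If $Y$ contains an arc, then $T_d$ has a ramp, and its models form
a proper class in $M$.
\item {\em (\CZFE)} If $T_d$ has a ramp, then $\Mod(T_d)$ is a set iff
$\R^d$ is a set.
\end{enumerate}
\end{corollary}
\begin{proof}
1. The map $y\mapsto\{(n,r)\mid d(y,n)<r\}$ embeds $Y$ in $\Mod(T_d)$.
It is onto. For given a model $\xi$, choose $(n_k,2^{-k})\in\xi$ by
(B1). By (B4) the $n_k$ converge to some $y$. By (B2) and (B4), each
$(n,r)\in\xi$ has $d(y,n)<r$, and (B3) gives the converse. A Hausdorff
space has a non-constant path iff it contains an arc, so Theorem
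\ref{main2} and Corollary \ref{inM} apply.

2. One direction is part 2 of Theorem \ref{main2}. For the other, given
a model $\xi$, put
\[x_n=\{q\in\Q\mid q+s<d(m,n)\mbox{ for some }(m,s)\in\xi\}.\]
Let $(m,s)\in\xi$. Then $x_n$ contains every $q<d(m,n)-s$. By (B4) and
the triangle inequality, it contains no $q>d(m,n)+s$. Since (B1) allows
$s$ to be arbitrarily small, $x_n$ is a Dedekind real.

If $(n,r)\in\xi$, then (B2) and the last observation, with $m=n$, give
$x_n<r$. Conversely, let $q<r$ with $q\notin x_n$. Choose $(m,s)\in\xi$
with $2s<r-q$. Then $d(m,n)\le q+s$, so $(n,r)\in\xi$ by (B3). Thus
$\xi=\{(n,r)\mid x_n<r\}$. If $\R^d$ is a set, so is the collection of
sequences from it, and hence so is $\Mod(T_d)$.
\end{proof}

The pseudo-arc \cite{B} is a compact connected metric space with more
than one point and no arc. So neither connectedness nor positive
dimension prevents Exponentiation from collecting a space.

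\medskip\noindent
\underline{\bf Comments and Questions} Two features of the statements
above are unavoidable. The first is $\Rk$. Given a primitive recursive
tree on $\omega$, form the theory saying that the root holds and that
each node which holds has an immediate successor in the tree which
holds. Add one atom that occurs in no axiom. If the tree is
well-founded, there are no models. If not, switching on the extra atom
for $t>0$ gives a non-constant path. So condition (a) of Theorem
\ref{main3} is $\Pi^1_1$-complete, and cannot be equivalent to
provability in a recursively axiomatized set theory. The second is the
use of forcing extensions for uncountable theories. The theory of a
surjection from $\omega$ onto $\omega_1$, with one extra free atom, has
no models and so no paths. But it acquires a non-constant path when
$\omega_1$ is collapsed, and so it has no ranking.

We leave two questions open. For metric spaces containing an arc,
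collecting the points is exactly as hard as collecting $\R^d$. Is the
same true of every countable theory that has a ramp and whose space of
models is $T_1$? And a ranking is a positive form of the absence of
paths. Does \IZFE\ prove that a countable theory has a set of models
from the merely negative hypothesis that it has no ramp?

\begin{thebibliography}{99}
\bibitem{AR} P. Aczel and M. Rathjen, {\em Notes on Constructive Set
Theory}, Report No.\ 40, Institut Mittag-Leffler, 2000/2001.
\bibitem{vdB} B. van den Berg, Non-deterministic inductive definitions,
{\em Arch.\ Math.\ Logic} 52 (2013), 113--135. arXiv:1104.2744.
\bibitem{B} R. H. Bing, A homogeneous indecomposable plane continuum,
{\em Duke Math.\ J.} 15 (1948), 729--742.
\bibitem{CIS} L. Crosilla, H. Ishihara, and P. Schuster, On constructing
completions, {\em J. Symbolic Logic} 70 (2005), 969--978.
\bibitem{FH} M. P. Fourman and J. M. E. Hyland, Sheaf models for
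analysis, in {\em Applications of Sheaves}, Lecture Notes in Math.\ 753,
Springer, 1979, 280--301.
\bibitem{Gl} A. M. Gleason, Universal locally connected refinements,
{\em Illinois J. Math.} 7 (1963), 521--531.
\bibitem{G} R. J. Grayson, Heyting-valued models for intuitionistic set
theory, in {\em Applications of Sheaves}, Lecture Notes in Math.\ 753,
Springer, 1979, 402--414.
\bibitem{L} R. S. Lubarsky, Topological forcing semantics with settling,
{\em Ann.\ Pure Appl.\ Logic} 163 (2012), 820--830. arXiv:1510.00719.
\bibitem{LR} R. S. Lubarsky and M. Rathjen, On the constructive Dedekind
reals, {\em Logic and Analysis} 1 (2008), 131--152. arXiv:1510.00641.
\bibitem{MW} I. Moerdijk and G. C. Wraith, Connected locally connected
toposes are path-connected, {\em Trans.\ Amer.\ Math.\ Soc.} 295 (1986),
849--859.
\bibitem{P} A. V. Prasolov, Cosheafification, arXiv:1605.01555, 2016.
\bibitem{HoTT} The Univalent Foundations Program, {\em Homotopy Type
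Theory: Univalent Foundations of Mathematics}, Institute for Advanced
Study, 2013.
\bibitem{V} S. Vickers, Localic completion of generalized metric spaces
I, {\em Theory Appl.\ Categ.} 14 (2005), 328--356.
\bibitem{Z} A. Zarach, Unions of ZF$^-$-models which are themselves
ZF$^-$-models, in {\em Logic Colloquium '80}, North-Holland, 1982,
315--342.
\end{thebibliography}

\end{document}
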